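\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rz}{\bar{\mathbb{R}}_0}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\prob}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}

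\title{Extremes of Multi-type Branching Random Walks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhattacharya, Maulik, Palmowski and Roy studied a multi-type branching random walk in which one type has jointly regularly varying displacements and the other types have lighter tails. They proved that the rescaled positions in generation $n$ converge to a Cox cluster process, and that this limit is a randomly scaled scale-decorated Poisson point process. We give a short proof of their theorem which does not cut, prune or otherwise modify the genealogical tree. After one first moment estimate, the Laplace functional given the tree is a product over generations, and the limit of each factor follows from its first two conditional moments. The proof needs a weaker assumption on the light types, and it gives the decoration explicitly.
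\end{abstract}

\section{Introduction}\label{sec:intro}

The extremes of a supercritical branching random walk depend strongly on the tails of its displacements. When exponential moments exist, the rightmost particle moves at a linear speed, as shown by Hammersley, Kingman and Biggins \cite{hammersley,kingman,biggins}. In that regime A\"id\'ekon \cite{aidekon} obtained the limit law of the centered extreme position, and Madaule \cite{madaule} obtained the limit of the extremal point process.

With regularly varying tails, a particle becomes extreme through one large jump. Durrett \cite{durrett} used this principle to find the limit law of the maximum. Bhattacharya, Hazra and Roy proved point process convergence, first for independent displacements \cite{bhr1} and then for dependent siblings \cite{bhr2}. Bhattacharya, Maulik, Palmowski and Roy \cite{bmpr} extended the result to $Q$ types, of which type $Q$ has the heaviest tail. Their main theorem identifies the weak limit of
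\[
N_n=\sum_{|v|=n}\delta_{S_v/b_n},
\]
where $S_v$ is the position of the particle $v$ and $b_n$ is the order of the largest displacement in generation $n$. This article gives a new proof of that theorem.

The proof in \cite{bmpr} follows the scheme of \cite{bhr2}. After a one large jump lemma, the tree is cut at generation $n-K$. The resulting subtrees are pruned to at most $B$ children of each type per particle, and then filled up to regular trees. Their point processes are shown to be regularly varying in a space of measures, a superposition limit theorem is applied, and $n$, $B$ and $K$ are sent to infinity in turn. Two later papers shorten parts of this scheme for models with independent displacements. Ren, Song and Zhang \cite{rsz} treat single-type branching L\'evy processes. They keep the cut, and hence a double limit, but avoid pruning by conditioning on the subtrees. Kowalski \cite{kowalski} gives a direct argument in the multi-type case, for the maximum only.

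Our proof has two steps. The first is the one large jump principle in $L^1$. We call a displacement large if its modulus exceeds $b_{\lceil 2n/3\rceil}$. The hypothesis controls the tails at this level directly, so neither Potter's bounds nor Karamata theory is needed, and the error is exponentially small. In the second step we condition on the whole tree. Different families of siblings are then independent, so the Laplace functional is a product with one factor for each generation. The conditional variance of each factor tends to zero, and the factor of generation $n-m$ differs from $1$ by $O(\rho^{-m})$ in mean, where $\rho$ is the growth rate of the population. Dominated convergence finishes the proof. The only limit theorem for branching processes that we use is that of Kesten and Stigum.

Several ingredients come from earlier work. The one large jump principle is Durrett's \cite{durrett}. The auxiliary process $\tilde N_n$ below and the pathwise comparison behind Lemma~\ref{lem:jump} go back to \cite{bhr1}; see also \cite{rsz}. Conditioning on the genealogy appears in \cite{durrett,rsz,kowalski}, and \cite{durrett,kowalski} count the ancestors of generation $n$ one generation at a time. The decoration comes from the usual polar decomposition of a homogeneous measure, as in \cite{dmz}. Our contribution is the $L^1$ form of the first step and the treatment of the product in the second. Together they remove all truncations of the tree.

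Section~\ref{sec:background} recalls the facts about point processes that we need. Section~\ref{sec:framework} describes the model and states the theorem. Section~\ref{sec:sketch} divides the proof into four lemmas, and Section~\ref{sec:proofs} proves the lemmas and the theorem.

\section{Background}\label{sec:background}

\subsection{Regular Variation and Point Processes}

Let $\Rz=[-\infty,\infty]\setminus\{0\}$, and let $\mathscr{M}(\Rz)$ be the space of Radon point measures on $\Rz$ with the vague topology. Atoms at $0$ are always discarded, and functions on $\Rz$ are extended by $f(0)=0$. We write $C_c^+(\Rz)$ for the nonnegative continuous functions on $[-\infty,\infty]$ that vanish near $0$, and $N(f)=\int f\,dN$. For $\alpha>0$ and $\beta\in[0,1]$, put
\[
\nu_\alpha(dy)=\alpha|y|^{-\alpha-1}\big(\beta\,\one(y>0)+(1-\beta)\,\one(y<0)\big)\,dy .
\]
Let $m_\alpha$ be the measure on $(0,\infty)$ with $m_\alpha((r,\infty))=r^{-\alpha}$.

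\begin{defn}[\cite{hl}]
Give $\R^\N$ the product topology. Let $\lambda_n$ and $\lambda$ be Borel measures on $\R^\N\setminus\{\boldsymbol 0\}$ that are finite outside each neighbourhood of $\boldsymbol 0$. We write $\lambda_n\xrightarrow{\rm HL}\lambda$ if $\int\Phi\,d\lambda_n\to\int\Phi\,d\lambda$ for every bounded continuous $\Phi\ge0$ that vanishes on a neighbourhood of $\boldsymbol 0$.
\end{defn}

For $r>0$, let $\bS_r$ multiply every atom of a point measure by $r$.

\begin{defn}[\cite{bhr1}]
Let $\sum_i\delta_{r_i}$ be a Poisson random measure with intensity $m_\alpha$, let $\cP_1,\cP_2,\dots$ be copies of a point process $\cP$, and let $V>0$ be a random variable, all independent. A point process distributed as $\bS_V\sum_i\bS_{r_i}\cP_i$ is a \emph{randomly scaled scale-decorated Poisson point process}, written $\mathrm{SScDPPP}(m_\alpha,\cP,V)$.
\end{defn}

We use two standard facts. First, let $\sum_l\delta_{z_l}$ be a Poisson random measure with $\sigma$-finite intensity $\mu$, and attach to its points i.i.d.\ marks $Y_l$ independent of it. Then $\sum_l\delta_{(z_l,Y_l)}$ is Poisson with intensity $\mu\otimes\prob(Y_1\in\cdot)$, and for measurable $h\ge0$,
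\begin{equation}\label{eq:poisson}
\E e^{-\sum_l h(z_l,Y_l)}=\exp\Big\{-\int\E\big(1-e^{-h(z,Y_1)}\big)\,\mu(dz)\Big\};
\end{equation}
see \cite[Theorems 3.9 and 5.6]{lp}.

Second, $N_n\Rightarrow N$ in $\mathscr{M}(\Rz)$ if and only if $\E e^{-N_n(f)}\to\E e^{-N(f)}$ for all $f\in C_c^+(\Rz)$; see \cite[Proposition 3.19]{resnick}. It is enough to check this for $f$ that are Lipschitz on $\R$. Indeed, any $f\in C_c^+(\Rz)$ lies between the Lipschitz functions $\inf_y\{f(y)+j|\cdot-y|\}$ and $\sup_y\{f(y)-j|\cdot-y|\}$. For large $j$ these belong to $C_c^+(\Rz)$ and vanish on a fixed neighbourhood of $0$, and they converge uniformly to $f$ as $j\to\infty$. Since Laplace functionals are monotone and $N$ is Radon, the convergence passes to $f$.

\section{Framework}\label{sec:framework}

\subsection{Model}

Let $\T$ be a Galton--Watson tree whose particles have types in $\{1,\dots,Q\}$. The type of the root has an arbitrary law $\pi$. A particle of type $q$ has an offspring vector distributed as $(Z_1^{(q)}(1),\dots,Z_1^{(q)}(Q))$, and as in \cite{bmpr} every coordinate is at least $1$. The children of each type are numbered $1,2,\dots$. We write $|v|$ for the generation of $v$, $D_n$ for the set of particles in generation $n$, and $Z_n(q)$ for the number of these that have type $q$. The symbols $\prob_q$ and $\E_q$ refer to a root of type $q$.

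\begin{ass}[Branching mechanism]\label{ass:B}\leavevmode
\begin{enumerate}
\item[(B1)] The matrix $M=(\E Z_1^{(q)}(p))_{q,p}$ has finite entries, and its Perron--Frobenius eigenvalue $\rho$ exceeds $1$. (The latter is automatic if $Q\ge2$.)
\item[(B2)] $\E\big[Z_1^{(q)}(p)\log Z_1^{(q)}(p)\big]<\infty$ for all $p$ and $q$.
\end{enumerate}
\end{ass}

Let $\varsigma$ be the positive left eigenvector of $M$ for $\rho$, with $\sum_q\varsigma_q=1$. The tree cannot die out, so the Kesten--Stigum theorem \cite{ks} gives a random variable $W\in(0,\infty)$ such that
\begin{equation}\label{eq:ks}
\rho^{-n}Z_n(q)\to\varsigma_qW\quad\text{almost surely, for each }q.
\end{equation}
Also $\pi\le C\varsigma$ coordinatewise for some constant $C$, and therefore
\begin{equation}\label{eq:mean}
\E|D_n|=\pi^tM^n\one\le C\rho^n .
\end{equation}

Let $(\bX^{(1)},\dots,\bX^{(Q)})$ be random elements of $\R^\N$, with $\bX^{(p)}=(X_1^{(p)},X_2^{(p)},\dots)$. They may depend on one another in any way. Each particle $u$ carries a copy $(X^{(p)}_{u,k})_{p,k}$ of this array, and the copies are independent of each other and of $\T$. If $w$ is the $k$th child of type $p$ of $u$, its displacement is $X_w=X^{(p)}_{u,k}$. The position of $v$ is $S_v=\sum_{w\in I_v}X_w$, where $I_v$ consists of $v$ and its ancestors, the root excluded.

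\begin{ass}[Displacements]\label{ass:D}\leavevmode
\begin{enumerate}
\item[(D1)] For each $p$, the variables $X_1^{(p)},X_2^{(p)},\dots$ have the same law.
\item[(D2)] For an increasing sequence of positive numbers $b_n$,
\[
\rho^n\prob\big(X_1^{(Q)}/b_n\in\cdot\big)\to\nu_\alpha\ \text{ vaguely on }\Rz,
\qquad
\rho^n\prob\big(\bX^{(Q)}/b_n\in\cdot\big)\xrightarrow{\rm HL}\lambda,
\]
where $\lambda(a\,\cdot)=a^{-\alpha}\lambda(\cdot)$ for all $a>0$.
\item[(D3)] For $p<Q$, $\prob(|X_1^{(p)}|>x)=o\big(\prob(|X_1^{(Q)}|>x)\big)$ as $x\to\infty$.
\end{enumerate}
\end{ass}

These are the hypotheses of \cite{bmpr}, except that (D3) is weaker. There the ratio of the two tails is required to be bounded by a regularly varying function of negative index.

\subsection{Results}

Let $G$ and $J$ be independent, with
\[
\prob(G=g)=\sum_{q=1}^Q\varsigma_q\prob\big(Z_1^{(q)}(Q)=g\big),\quad g\ge1,
\qquad
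\prob(J=m)=\frac{\rho-1}{\rho^{m+1}},\quad m\ge0 .
\]
Note that $\E G=\rho\varsigma_Q$. Given $G$ and $J=m$, let $\bT=(T_1,T_2,\dots)$ be an i.i.d.\ sequence with the law of $|D_m|$ under $\prob_Q$. Thus $G$ and $\bT$ are independent. Let $(G_l,\bT_l)$, $l\ge1$, be i.i.d.\ copies of $(G,\bT)$, and let $\sum_l\delta_{(\xi_{l1},\xi_{l2},\dots)}$ be a Poisson random measure with intensity $\lambda$. We take the copies, the Poisson random measure and $W$ to be independent.

To describe the decoration, let $\Gamma$ be the product of the law of $(G,\bT)$ and $\lambda$. For a triple $(g,\bt,\bx)$, define
\[
R=\max_{k\le g}|x_k|,\qquad \cD=\sum_{k\le g}t_k\,\delta_{x_k/R}\quad(\text{when }R>0).
\]
Put $c=\Gamma(R>1)$. We shall see that $1\le c\le\E G$. Let $\cP$ be a point process with the law of $\cD$ under the probability measure $c^{-1}\Gamma(\,\cdot\cap\{R>1\})$.

The following is Theorem~3.3 of \cite{bmpr}, with the parameters of the SScDPPP made explicit.

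\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:B} and~\ref{ass:D}, the point processes $N_n=\sum_{|v|=n}\delta_{S_v/b_n}$ converge weakly in $\mathscr{M}(\Rz)$ to
\[
N_*=\sum_{l=1}^\infty\sum_{k=1}^{G_l}T_{lk}\,\delta_{(W/(\rho-1))^{1/\alpha}\xi_{lk}} .
\]
Moreover, $N_*$ is an $\mathrm{SScDPPP}\big(m_\alpha,\cP,(cW/(\rho-1))^{1/\alpha}\big)$.
\end{thm}

As in \cite{bmpr}, the limit law of the rightmost position follows.

\begin{cor}\label{cor:max}
Under the same assumptions, for every $y>0$,
\[
\lim_{n\to\infty}\prob\Big(\max_{|v|=n}S_v\le b_ny\Big)=\E e^{-\kappa Wy^{-\alpha}},
\qquad
\kappa=\frac1{\rho-1}\,\Gamma\Big(\max_{k\le g}x_k>1\Big).
\]
\end{cor}

\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Fix $f\in C_c^+(\Rz)$ that is Lipschitz on $\R$. Choose $\delta,L>0$ such that $f=0$ on $[-\delta,\delta]$, $f\le L$, and $f$ is $L$-Lipschitz. From now on, $C$ denotes constants that depend only on $f$ and the model.

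The first lemma replaces the position of a particle by the displacements along its ancestral line.

\begin{lemma}[One large jump]\label{lem:jump}
Let $\tilde N_n=\sum_{|v|=n}\sum_{w\in I_v}\delta_{X_w/b_n}$. Then $\E|N_n(f)-\tilde N_n(f)|\to0$.
\end{lemma}

We next sort the terms of $\tilde N_n(f)$ into families of siblings. For a typed tree $\tau$, let $g_p(\tau)$ be the number of children of type $p$ of the root, and let $d(\tau)=\sum_pg_p(\tau)$. Let $A^m_{pk}(\tau)$ be the number of descendants that the $k$th of these children has $m$ generations below itself, with $A^0_{pk}=1$. Write $\T_u$ for the subtree of $\T$ rooted at $u$. A displacement occurs in $\tilde N_n$ once for each descendant in generation $n$, so
\[
\tilde N_n(f)=\sum_{m=0}^{n-1}\ \sum_{|u|=n-m-1}\ \sum_{p=1}^Q\sum_{k\le g_p(\T_u)}A^m_{pk}(\T_u)\,f\big(X^{(p)}_{u,k}/b_n\big).
\]
Given $\T$, the contributions of different parents $u$ are independent. Hence
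\begin{equation}\label{eq:product}
\E\big[e^{-\tilde N_n(f)}\,\big|\,\T\big]=\prod_{m\ge0}\Pi_{n,m},
\qquad
\Pi_{n,m}=\prod_{|u|=n-m-1}\varphi_{n,m}(\T_u),
\end{equation}
where $\Pi_{n,m}=1$ for $m\ge n$ and, for deterministic $\tau$,
\[
\varphi_{n,m}(\tau)=\E\exp\Big\{-\sum_{p=1}^Q\sum_{k\le g_p(\tau)}A^m_{pk}(\tau)\,f\big(X^{(p)}_k/b_n\big)\Big\}.
\]

Within one family, only the children of type $Q$ matter.

\begin{lemma}[One family]\label{lem:family}
We have $0\le\rho^n(1-\varphi_{n,m}(\tau))\le Cd(\tau)$ for all $n$, $m$ and $\tau$. For fixed $m$ and $\tau$, as $n\to\infty$,
\[
\rho^n\big(1-\varphi_{n,m}(\tau)\big)\to\psi_m(\tau):=\int\Big(1-\exp\Big\{-\sum_{k\le g_Q(\tau)}A^m_{Qk}(\tau)f(x_k)\Big\}\Big)\lambda(d\bx).
\]
\end{lemma}

This determines the limit of each factor in \eqref{eq:product}.

\begin{lemma}[One generation]\label{lem:generation}
We have $\E(1-\Pi_{n,m})\le C\rho^{-m}$ for all $n$ and $m$. For fixed $m$, as $n\to\infty$,
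\[
\Pi_{n,m}\to\Pi_m:=\exp\Big\{-\frac{W}{\rho^{m+1}}\sum_{q=1}^Q\varsigma_q\E_q\psi_m(\T)\Big\}\quad\text{in }L^1 .
\]
\end{lemma}

The last lemma concerns only the limit. For $h\in C_c^+(\Rz)$, put
\[
\Lambda(h)=\int\Big(1-\exp\Big\{-\sum_{k\le g}t_kh(x_k)\Big\}\Big)\,d\Gamma(g,\bt,\bx).
\]

\begin{lemma}[The limit]\label{lem:limit}
The measure $N_*$ is almost surely Radon, and $\E e^{-N_*(h)}=\E e^{-W\Lambda(h)/(\rho-1)}$ for all $h\in C_c^+(\Rz)$. Moreover, $1\le c\le\E G$, and $N_*$ has the SScDPPP representation stated in Theorem~\ref{thm:main}.
\end{lemma}

\section{The Proofs}\label{sec:proofs}

\subsection{One Large Jump of the Heaviest Type}

Write $\bar F_p(x)=\prob(|X_1^{(p)}|>x)$ and $\bar F=\max_p\bar F_p$. By (D2), $\rho^n\bar F_Q(b_nx)\to x^{-\alpha}$ for every $x>0$. Fix $s\in(1,\rho^{1/\alpha})$. Then $\rho^{n+1}\bar F_Q(sb_n)\to\rho s^{-\alpha}>1$, whereas $\rho^{n+1}\bar F_Q(b_{n+1})\to1$. Since $\bar F_Q$ is nonincreasing,
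\begin{equation}\label{eq:growth}
b_{n+1}>sb_n\quad\text{for all large }n.
\end{equation}
In particular $b_n\to\infty$. So (D3) gives, for every $x>0$,
\begin{equation}\label{eq:tails}
\rho^n\bar F_p(b_nx)\to0\quad(p<Q),\qquad\sup_n\rho^n\bar F(b_nx)<\infty .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Put $\ell=\lceil2n/3\rceil$ and $\eta=b_\ell/b_n$. By \eqref{eq:growth}, $\eta\le Cs^{-n/3}$, so we may assume that $n\eta\le\delta/2$. For all real $x_1,\dots,x_n$,
\begin{equation}\label{eq:path}
\Big|f\Big(\sum_ix_i\Big)-\sum_if(x_i)\Big|
\le Ln\eta\sum_i\one\big(|x_i|>\delta/2\big)+Ln\sum_{i<j}\one\big(|x_i|>\eta,\ |x_j|>\eta\big).
\end{equation}
To see this, note that the left side never exceeds $Ln$. This settles the case where two of the numbers exceed $\eta$ in modulus. Otherwise, let $x_i$ have the largest modulus. Then $f$ vanishes at each of the other numbers, and their sum $y$ satisfies $|y|\le n\eta\le\delta/2$. So the left side equals $|f(x_i+y)-f(x_i)|$. This is at most $Ln\eta$, and it is zero if $|x_i|\le\delta/2$.

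Apply \eqref{eq:path} to the numbers $X_w/b_n$, $w\in I_v$, for each $v\in D_n$. The particles of $I_v$ have different parents. Given $\T$, their displacements are therefore independent, with tails at most $\bar F$ by (D1). Using \eqref{eq:mean} and \eqref{eq:tails}, we get
\begin{align*}
\E|N_n(f)-\tilde N_n(f)|
&\le L\,\E|D_n|\,\Big(n^2\eta\,\bar F(\delta b_n/2)+n^3\bar F(b_\ell)^2\Big)\\
&\le C\big(n^2s^{-n/3}+n^3\rho^{-n/3}\big)\to0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
The sum in the definition of $\varphi_{n,m}(\tau)$ is zero unless one of its $d(\tau)$ displacements exceeds $\delta b_n$ in modulus. Hence $1-\varphi_{n,m}(\tau)\le d(\tau)\bar F(\delta b_n)\le Cd(\tau)\rho^{-n}$.

For the same reason, deleting the terms with $p<Q$ changes $\varphi_{n,m}(\tau)$ by at most $\sum_{p<Q}g_p(\tau)\bar F_p(\delta b_n)$, which is $o(\rho^{-n})$ by \eqref{eq:tails}. Thus
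\[
\rho^n\big(1-\varphi_{n,m}(\tau)\big)=\rho^n\E\Phi\big(\bX^{(Q)}/b_n\big)+o(1),
\]
where $\Phi$ is the integrand in the definition of $\psi_m(\tau)$. This function is bounded and continuous, and it vanishes on the neighbourhood $\{\bx:|x_k|<\delta\text{ for }k\le g_Q(\tau)\}$ of $\boldsymbol 0$. So (D2) gives the limit.
\end{proof}

\subsection{The Weak Limit}

\begin{proof}[Proof of Lemma~\ref{lem:generation}]
We may assume that $m<n$. The sum of $d(\T_u)$ over $|u|=n-m-1$ is $|D_{n-m}|$. By Lemma~\ref{lem:family} and \eqref{eq:mean},
\[
\E(1-\Pi_{n,m})\le\E\sum_{|u|=n-m-1}\big(1-\varphi_{n,m}(\T_u)\big)\le C\rho^{-n}\E|D_{n-m}|\le C\rho^{-m}.
\]

Now fix $m$, and let $j\in\{1,2\}$. By Lemma~\ref{lem:family}, $\rho^n(1-\varphi_{n,m}(\tau)^j)$ tends to $j\psi_m(\tau)$ and is at most $2Cd(\tau)$. Since $\E_qd(\T)<\infty$, dominated convergence gives
\begin{equation}\label{eq:moments}
\rho^n\Big(1-\E_q\big[\varphi_{n,m}(\T)^j\big]\Big)\to j\,\E_q\psi_m(\T)<\infty .
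\end{equation}
Let $\cF_k$ be generated by the typed tree up to generation $k$. Given $\cF_k$, the subtrees $\T_u$ with $|u|=k$ are independent, and $\T_u$ has the law of $\T$ under $\prob_q$ when $u$ has type $q$. By \eqref{eq:ks} and \eqref{eq:moments},
\[
\E\big[\Pi_{n,m}^j\,\big|\,\cF_{n-m-1}\big]=\prod_{q=1}^Q\Big(\E_q\big[\varphi_{n,m}(\T)^j\big]\Big)^{Z_{n-m-1}(q)}\to\Pi_m^j\quad\text{almost surely.}
\]
Thus the conditional mean of $\Pi_{n,m}$ tends to $\Pi_m$, and its conditional variance tends to $\Pi_m^2-\Pi_m^2=0$. All these variables lie in $[0,1]$, so $\Pi_{n,m}\to\Pi_m$ in $L^2$, and hence in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Apply (D1) and (D2) to the functions $\bx\mapsto h(x_k)$ with $h\in C_c^+(\Rz)$. This shows that, away from $0$, each one-dimensional marginal of $\lambda$ equals $\nu_\alpha$. Hence $\lambda(|x_k|>1)=1$ for all $k$. Since $G\ge1$, this and a union bound give $1\le c\le\E G<\infty$.

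Multiplying $\bx$ by $r>0$ multiplies $R$ by $r$ and leaves $\cD$ unchanged. So the homogeneity of $\lambda$ gives, for every Borel set $B\subset\mathscr{M}(\Rz)$,
\begin{equation}\label{eq:polar}
\Gamma(R>r,\ \cD\in B)=r^{-\alpha}\,\Gamma(R>1,\ \cD\in B)=c\,m_\alpha((r,\infty))\,\prob(\cP\in B).
\end{equation}

Put $U=(W/(\rho-1))^{1/\alpha}$. Given $W$, the triples $\big(G_l,\bT_l,(U\xi_{lk})_{k\ge1}\big)$ form a Poisson random measure with intensity $U^\alpha\Gamma$. By \eqref{eq:polar}, only finitely many of them have $R>r$, and each contributes a finite mass to $N_*$. Hence $N_*$ is Radon, and \eqref{eq:poisson} gives $\E e^{-N_*(h)}=\E e^{-U^\alpha\Lambda(h)}$.

Finally, $\sum_{k\le g}t_kh(x_k)$ equals $(\bS_R\cD)(h)$ if $R>0$, and it is zero if $R=0$. By \eqref{eq:polar},
\[
\Lambda(h)=c\int_0^\infty\E\big(1-e^{-(\bS_r\cP)(h)}\big)\,m_\alpha(dr).
\]
By \eqref{eq:poisson} and the homogeneity of $m_\alpha$, an $\mathrm{SScDPPP}(m_\alpha,\cP,V)$ therefore has Laplace functional $\E e^{-V^\alpha\Lambda(h)/c}$. For $V=c^{1/\alpha}U$, this is the Laplace functional of $N_*$.
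\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generation}, $\E|\Pi_{n,m}-\Pi_m|$ tends to $0$ for each $m$. It is also at most $\E(1-\Pi_{n,m})+\E(1-\Pi_m)\le2C\rho^{-m}$, because the bound in that lemma passes to the limit. All factors lie in $[0,1]$, so dominated convergence in $m$ gives
\begin{equation}\label{eq:sum}
\E\Big|\prod_{m\ge0}\Pi_{n,m}-\prod_{m\ge0}\Pi_m\Big|\le\sum_{m\ge0}\E|\Pi_{n,m}-\Pi_m|\to0 .
\end{equation}
Under $\prob_q$, the variable $g_Q(\T)$ is distributed as $Z_1^{(q)}(Q)$. Given this variable, the $A^m_{Qk}(\T)$ are i.i.d.\ with the law of $|D_m|$ under $\prob_Q$. So the definition of $(G,\bT)$ yields
\[
\Lambda(f)=\sum_{m\ge0}\frac{\rho-1}{\rho^{m+1}}\sum_{q=1}^Q\varsigma_q\E_q\psi_m(\T),
\qquad\text{that is,}\qquad
\prod_{m\ge0}\Pi_m=e^{-W\Lambda(f)/(\rho-1)}.
\]
Combining this with Lemma~\ref{lem:jump}, \eqref{eq:product} and \eqref{eq:sum}, we obtain
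\begin{equation}\label{eq:quenched}
\E\big[e^{-N_n(f)}\,\big|\,\T\big]\to e^{-W\Lambda(f)/(\rho-1)}\quad\text{in }L^1 .
\end{equation}
Taking expectations and using Lemma~\ref{lem:limit}, we get $\E e^{-N_n(f)}\to\E e^{-N_*(f)}$ for every Lipschitz $f\in C_c^+(\Rz)$. As explained in Section~\ref{sec:background}, this proves $N_n\Rightarrow N_*$. The SScDPPP representation is part of Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The set $(y,\infty]$ is relatively compact in $\Rz$. Since $\nu_\alpha$ has no atoms, $N_*(\{y\})=0$ almost surely. So Theorem~\ref{thm:main} gives $\prob(N_n((y,\infty])=0)\to\prob(N_*((y,\infty])=0)$. As all $T_{lk}\ge1$, the last event says that no Poisson triple in the proof of Lemma~\ref{lem:limit} has $\max_{k\le g}x_k>y$. Given $W$, its probability is $\exp\{-U^\alpha\,\Gamma(\max_{k\le g}x_k>y)\}=e^{-\kappa Wy^{-\alpha}}$.
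\end{proof}

\begin{remark}
The proof of \eqref{eq:quenched} uses the branching assumptions only through \eqref{eq:ks}, \eqref{eq:mean} and the finiteness of $M$. It therefore also applies to trees with leaves, provided that $M$ is positively regular and (B1) and (B2) hold. In that case $G$, the $T_k$ and $W$ may vanish. Since survival is determined by $\T$, the convergence $N_n\Rightarrow N_*$ then holds conditionally on survival as well, with $W$ conditioned to be positive.
\end{remark}

\end{document}
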